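\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{Te}{Theorem}[section]
\newtheorem{Po}[Te]{Proposition}
\newtheorem{Cr}[Te]{Corollary}
\newtheorem{Lm}[Te]{Lemma}
\theoremstyle{definition}
\newtheorem{Df}[Te]{Definition}
\newtheorem{Ex}[Te]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\ot}{\otimes}

\title[Quadratic Gorenstein algebras of regularity three]{Quadratic Gorenstein algebras of regularity three are Koszul up to codimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over any field, a quadratic Gorenstein algebra of regularity $3$ and codimension at most $7$ is Koszul. The bound is sharp. Codimensions $6$ and $7$ were the two remaining cases in the question of Conca, Rossi and Valla, and in its extension to all regularities by Mastroeni, Schenck and Stillman. We show more precisely that such an algebra has regularity at most $1$ over every complete intersection of quadrics of the same codimension which maps onto it. The proof uses the self-duality of a Koszul complex which is not known in advance to be exact, with coefficients in a Clifford division algebra.
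\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over a field $k$, and let $R=S/I$, where $I$ is a homogeneous ideal containing no linear form. The algebra $R$ is \emph{quadratic} if $I$ is generated by quadrics, and \emph{Koszul} if $k$ has a linear free resolution over $R$. Koszul algebras are quadratic. The converse is false in general, but it holds for the canonical rings of smooth curves~\cite{papu}. These rings are Gorenstein of regularity $3$, and Conca, Rossi and Valla asked whether every quadratic Gorenstein algebra of regularity $3$ is Koszul~\cite{crv}. Mastroeni, Schenck and Stillman then asked for which pairs $(r,c)$ every quadratic Gorenstein algebra of regularity $r$ and codimension $c$ is Koszul~\cite{mss1}. One always has $c\geqslant r$, with equality for complete intersections, which are Koszul. The other known answers were obtained in the following stages.

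1) Conca, Rossi and Valla~\cite{crv} gave a positive answer when $r\leqslant 2$, and when $r=3$ and $c\leqslant 4$. Caviglia~\cite{cav} treated the pair $(3,5)$.

2) Matsuda~\cite{mat} found a non-Koszul example for the pair $(4,7)$.

3) In characteristic zero, Mastroeni, Schenck and Stillman constructed non-Koszul examples for $r=3$ and $c\geqslant 9$~\cite{mss1}. For $r\geqslant 4$, they showed that the answer is positive if $c=r+1$ and negative if $c\geqslant r+2$~\cite{mss2}.

4) McCullough and Seceleanu~\cite{ms} found a non-Koszul example for the pair $(3,8)$, again in characteristic zero. They also proved that idealisation, the construction used for these examples, cannot give one of regularity $3$ in smaller codimension.

To our knowledge, the pairs $(3,6)$ and $(3,7)$ have remained open. Our main result settles both. If $R$ is a graded quotient of $P$, we denote by $\reg_PR$ the supremum of the integers $j-i$ such that $\Tor_i^P(R,k)_j\neq 0$.

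\begin{Te}\label{main}
Let $R=S/I$ be a quadratic Gorenstein algebra of regularity $3$ and codimension $c\leqslant 7$, over any field $k$.
\begin{enumerate}[\itshape(i)]
\item The algebra $R$ is Koszul.
\item If $q_1,\dots,q_c$ is any regular sequence of quadrics in $I$ and if $P=S/(q_1,\dots,q_c)$, then $\reg_PR\leqslant 1$.
\end{enumerate}
\end{Te}

Together with the results listed above, this completes the answer to the question of~\cite{mss1}.

\begin{Cr}\label{pairs}
Let $k$ be a field of characteristic zero, and let $c\geqslant r\geqslant 2$. All the quadratic Gorenstein $k$-algebras of regularity $r$ and codimension $c$ are Koszul if and only if $r=2$, or $c\leqslant r+1$, or $r=3$ and $c\leqslant 7$.
\end{Cr}

Our starting point is an idea of Berger and Taillefer. They proved that the Koszul complex of a preprojective algebra is dual to itself, with arbitrary coefficients, even when it is not a resolution~\cite[Theorems 1.1 and 1.3]{bt}. For a self-dual Koszul complex of length at most $3$, exactness can then be tested on the cohomology in degrees $0$ and $1$~\cite[proof of Proposition 5.7]{bt}. When $R$ is Artinian and Gorenstein of socle degree $3$, the Koszul complex of the quadratic dual $R^!$ has length $3$ and is self-dual. We use the freedom in the coefficients to place this complex over a division algebra $D$, namely the ring of fractions of the Clifford algebra $P^!$. Its differential is the multiplication by a canonical element $Y\in R_1\ot D$ such that $Y^2=0$. Everything then depends on the positive integer
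\[
\rho=\dim_D\{b\in R_1\ot D\,;\ Yb=0\}.
\]
We shall see that $\rho=1$ if and only if $\reg_PR\leqslant 1$ (Theorem~\ref{criterion}), so that Theorem~\ref{main} reduces to the following statement.

\begin{Te}\label{rho}
Let $R$ be an Artinian quadratic Gorenstein algebra of socle degree $3$ over an algebraically closed field. If $\dim R_1\leqslant 7$, then $\rho=1$.
\end{Te}

The bound $7$ has a simple origin. We introduce anticommuting copies $Y_1,Y_2,\dots$ of $Y$ and we consider the pencil of multiplications by $Y_1+tY_2$. Self-duality makes this pencil hermitian. A kernel vector of minimal degree $a$ in $t$ therefore accounts for $2a+1$ dimensions of $R_1$. The kernel vector $Y_1+tY_2$ accounts for $3$ dimensions, and a second one of degree at least $2$ would need $5$ more. A second kernel vector of degree $0$ or $1$ is excluded by using further copies of $Y$ and the fact that $R$ has no cubic relation.

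Several ingredients have antecedents. Golod maps from complete intersections to short Gorenstein rings were studied by Henriques and \c{S}ega~\cite{hs}, using exact zero divisors. Differentiating the kernel of a Hessian matrix goes back to Gordan and Noether~\cite{gn}, and bounding the degree of a kernel by the rank is a standard tool for spaces of matrices of low rank~\cite{eh}. We apply both techniques over a noncommutative division ring. Lemmas~\ref{centroid} and~\ref{clifford} are known, and we include their short proofs.

The paper is arranged as follows. Section~2 establishes the duality and the criterion $\rho=1$, in any codimension. Section~3 introduces the copies of $Y$ and the pencils which they span. Theorem~\ref{rho} is proved in Section~4, and Theorem~\ref{main} is deduced in Section~5.

\section{Duality with Clifford coefficients}

\subsection{Setup}

In Sections 2 to 4, the field $k$ is algebraically closed, of any characteristic, and $R=S/I$ is an Artinian quadratic Gorenstein algebra of socle degree $3$. We set $V=R_1=S_1$ and $n=\dim V$, so that $n\geqslant 3$. We fix a basis $v_1,\dots,v_n$ of $V$, with dual basis $y_1,\dots,y_n$ of $V^*$. Unadorned tensor products are over $k$.

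Choose a linear isomorphism $\int\colon R_3\to k$. The pairings $R_d\times R_{3-d}\to k$ given by $(x,x')\mapsto\int xx'$ are perfect. In particular, for any vector space $E$,
\begin{equation}\label{socle}
\text{if $x\in R_d\ot E$ with $d\leqslant 2$, and if $vx=0$ for all $v\in V$, then $x=0$.}
\end{equation}

The absence of cubic relations is used in the following form (compare~\cite{bbkt}).

\begin{Lm}\label{centroid}
Let $\beta\colon V\to V$ be a linear map such that $u\beta(v)=v\beta(u)$ in $R_2$ for all $u,v\in V$. Then $\beta$ is a scalar.
\end{Lm}

\begin{proof}
The trilinear form $(u,v,w)\mapsto\int\beta(u)vw$ is symmetric, so it defines a linear form on $S_3$. This form vanishes on $VI_2=I_3$, hence it is equal to $\lambda\int$ for some $\lambda\in k$. Then $(\beta(u)-\lambda u)R_2=0$ for all $u$, and $\beta=\lambda$.
\end{proof}

\subsection{The Clifford algebra of a complete intersection}

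Since $I$ is generated by quadrics and $R$ is Artinian, $I_2$ contains a regular sequence $q_1,\dots,q_n$. We fix any such sequence and we set $P=S/(q_1,\dots,q_n)$. The algebra $P$ is Koszul~\cite{tate}, it is Gorenstein of socle degree $n$, and its Hilbert series is $(1+t)^n$.

Each $q_s$ is a quadratic form on $V^*$. Let $Z=k[z_1,\dots,z_n]$ with $\deg z_s=2$, and let $C$ be the Clifford algebra over $Z$ of the quadratic form $\sum_s z_sq_s$ on $Z\ot V^*$. It is graded, with $V^*$ in degree $1$, and it is free of rank $2^n$ over its central subalgebra $Z$. Set
\[
Y=\sum_{a=1}^n v_a\ot y_a\in V\ot C.
\]
The Clifford relations amount to the identity $Y^2=\sum_s q_s\ot z_s$ in $S\ot C$. Thus $Y^2=0$ in $P\ot C$ and in $R\ot C$.

For the next lemma, see also~\cite{sjodin} and~\cite{al}.

\begin{Lm}\label{clifford}
\begin{enumerate}[\itshape(i)]
\item The algebra $C$ is the quadratic dual $P^!$ of $P$.
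\item The algebra $C$ is a domain, and $D=C\ot_Z\Frac Z$ is a division algebra.
\end{enumerate}
\end{Lm}

\begin{proof}
The relations of $P^!$ are the coordinates of the equation $Y^2=0$ in $P_2\ot P^!$, so there is a morphism $P^!\to C$. As the $q_s$ are linearly independent, the $z_s$ belong to the subalgebra generated by $V^*$, and this morphism is surjective. Both algebras have Hilbert series $(1-t)^{-n}$, which proves \textit{(i)}.

Since $P$ is Koszul and finite dimensional, the noetherian algebra $C$ has finite global dimension. Every finitely generated graded $C$-module therefore has a finite free resolution, and its rank over $Z$ is a multiple of $2^n$. If $c\in C$ is homogeneous and non-zero, the rank of $Cc$ is positive, hence equal to $2^n$. The left annihilator of $c$ then has rank $0$, so it is zero. It follows that $C$ is a domain. Finally, $D$ is a domain of finite dimension over the field $\Frac Z$.
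\end{proof}

\subsection{Self-duality and a criterion for the Koszul property}

Left multiplication by $Y$ gives a complex of right $C$-modules
\begin{equation}\label{complex}
0\longrightarrow C\xrightarrow{\ Y\ }R_1\ot C\xrightarrow{\ Y\ }R_2\ot C\xrightarrow{\ Y\ }R_3\ot C\longrightarrow 0.
\end{equation}
Up to signs, this is the complex of Koszul cochains of $R^!$ with coefficients in $C$, where $R^!$ acts on the left through $R^!\to C$ and trivially on the right. The following proposition is the form taken here by the duality of~\cite{bt}. The role of the fundamental class is played by $\int$.

\begin{Po}\label{duality}
\begin{enumerate}[\itshape(i)]
\item The cohomology of \eqref{complex} at $R_d\ot C_i$ is dual to $\Tor_i^P(R,k)_{i+3-d}$.
\item The complex $(P\ot C,Y)$ is exact at $P_1\ot C$.
\end{enumerate}
\end{Po}

\begin{proof}
By Lemma~\ref{clifford}, the minimal resolution of $k$ over $P$ is the Koszul complex $P\ot C_\bullet^*$, whose differential is $\sum_a v_a\ot y_a^{T}$, where $y_a^T$ is the transpose of the multiplication by $y_a$. Hence $\Tor_i^P(R,k)_{i+e}$ is the homology of $R\ot C_\bullet^*$ at $R_e\ot C_i^*$. The dual complex is $(R^*\ot C,Y)$. The map $x\mapsto\int x\cdot(-)$ is an isomorphism of $P$-modules $R\to R^*$ sending $R_d$ onto $R_{3-d}^*$, and we obtain \textit{(i)}.

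The same argument applies to $P$, with socle degree $n$ instead of $3$. Since $\Tor^P(P,k)=k$, the cohomology of $(P\ot C,Y)$ is concentrated in $P_n\ot C_0$, and $n\neq 1$.
\end{proof}

\begin{Df}
We denote by $\rho$ the dimension of the right $D$-vector space $\{b\in V\ot D\,;\ Yb=0\text{ in }R_2\ot D\}$. This space contains $Y$, so that $\rho\geqslant 1$.
\end{Df}

We recall the following change of rings theorem (\cite{bf}, see also~\cite[Chapter~2, Section~5]{pp}): \emph{if $P$ is Koszul and if $R$ is a graded quotient of $P$ with $\reg_PR\leqslant 1$, then $R$ is Koszul.}

\begin{Te}\label{criterion}
We have $\reg_PR\leqslant 1$ if and only if $\rho=1$. In this case, $R$ is Koszul.
\end{Te}

\begin{proof}
By Proposition~\ref{duality}\textit{(i)}, $\reg_PR\leqslant 1$ if and only if \eqref{complex} is exact at $C$ and at $R_1\ot C$. Exactness at $C$ always holds, because $C$ is a domain. If the complex is exact at $R_1\ot C$, then localising gives $\rho=1$.

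Conversely, assume that $\rho=1$, and let $b\in V\ot C$ satisfy $Yb=0$ in $R_2\ot C$. Then $b=Y\theta$ for some $\theta\in D$. Therefore $Yb=Y^2\theta$ vanishes already in $P_2\ot D$, and so in $P_2\ot C$. Proposition~\ref{duality}\textit{(ii)} shows that $b\in YC$.
\end{proof}

\subsection{An application and an example}

The results of this subsection are not needed for Theorem~\ref{main}. For $x\in V$, let $\rk x$ be the rank of the multiplication $x\colon R_1\to R_2$. Conca, Rossi and Valla proved that $R$ is Koszul if it has two linear forms of rank $n-1$ whose product is zero~\cite{crv}. The fact that $\rho$ is an integer allows us to weaken this hypothesis, for any $n$.

\begin{Po}
If there are non-zero elements $x,x'\in V$ such that $xx'=0$ in $R$ and $\rk x+\rk x'\geqslant 2n-3$, then $R$ is Koszul.
\end{Po}

\begin{proof}
Choose the regular sequence so that $q_1=xx'$. The $Z$-linear map $Y\colon R_1\ot C\to R_2\ot C$ has rank $2^n(n-\rho)$. Specialising $(z_1,\dots,z_n)$ to $(1,0,\dots,0)$ turns $C$ into the Clifford algebra of the form $xx'$. If $x$ and $x'$ are independent, this algebra has a unique simple module, of dimension $2$, on which $Y$ acts as $\left(\begin{smallmatrix}0&x\\x'&0\end{smallmatrix}\right)$. Otherwise its simple modules have dimension $1$, and $Y$ acts on them as a non-zero multiple of $x$. In both cases, a composition series shows that the specialised map has rank at least $2^{n-1}(\rk x+\rk x')$. Thus $n-\rho\geqslant n-3/2$, and $\rho=1$.
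\end{proof}

\begin{Ex}\label{sharp}
Assume that $V$ has a subspace $W$ such that $W^2=0$ in $R$ and $2\dim W\geqslant n$. The elements of $Y(W\ot D)$ are annihilated by $W$ and by $Y$, which imposes $\dim W+1$ independent conditions on $R_2\ot D$. Hence $Y(W\ot D)$ has dimension at most $n-\dim W-1<\dim W$. So $Y$ annihilates a non-zero element of $W\ot D$, and since $Y\notin W\ot D$, we get $\rho\geqslant 2$. This applies to the idealisation of codimension $8$ constructed in~\cite{ms}, where $W$ is the space of generators of the canonical module and $\dim W=4$.
\end{Ex}

\section{Anticommuting copies of the canonical element}

\subsection{The division ring $K$}

For a non-empty finite set $J$ of positive integers, let $C_J$ be the Clifford algebra associated as above with the complete intersection $P^{\ot J}$. It is generated by copies $y_a^{(i)}$ of the $y_a$, for $i\in J$. For a fixed $i$, these satisfy the relations of $C$, and
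\[
y_a^{(i)}y_b^{(m)}=-y_b^{(m)}y_a^{(i)}\qquad\text{if }i\neq m.
\]
Lemma~\ref{clifford} holds for any Artinian complete intersection of quadrics, so $C_J$ is a domain. Let $K_J$ be its division algebra of fractions, and let $K$ be the union of the $K_J$. We write $K_{12}$ for $K_{\{1,2\}}$, and so on. If $i\notin J$, the elements $y_1^{(i)},\dots,y_n^{(i)}$ are left linearly independent over $K_J$. Indeed, $C_{J\cup\{i\}}$ is a free left $C_J$-module on any $k$-basis of $C_{\{i\}}$.

The Clifford algebras $C_J$ carry the following standard operations. They are linear over the central variables, so they extend to $K$.
\begin{enumerate}[(C1)]
\item The anti-automorphism $*$ which fixes the generators $y_a^{(i)}$.
\item The automorphism $\sigma$ which changes the sign of the generators. If $i\notin J$ and $\lambda\in K_J$, then $y_a^{(i)}\lambda=\sigma(\lambda)y_a^{(i)}$.
\item For $v\in V$ and each index $i$, the contraction $\partial=\partial_v^{(i)}$. It sends $y_a^{(i)}$ to the scalar $y_a(v)$, it sends the other generators to $0$, and it satisfies $\partial(\lambda\mu)=\partial(\lambda)\mu+\sigma(\lambda)\partial(\mu)$. It preserves each $K_J$, and it vanishes on $K_J$ if $i\notin J$.
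\end{enumerate}

From now on we compute in the algebra $R\ot K$, in which $R$ is central. The maps $\sigma$ and $\partial_v^{(i)}$ act on the second factor. \emph{Subspaces and dimensions refer to right $K$-vector spaces.} We set $V_K=V\ot K$, and we say that a subspace of $V_K$ is \emph{defined over $K_J$} if it is spanned by elements of $V\ot K_J$.

The elements $Y_i=\sum_a v_a\ot y_a^{(i)}$ of $V_K$ satisfy
\begin{equation}\label{anticommute}
Y_i^2=0,\qquad Y_iY_m+Y_mY_i=0,\qquad \sigma(Y_i)=-Y_i.
\end{equation}
For $X\in V_K$, we define
\[
N(X)=\{b\in V_K\,;\ Xb=0\},\qquad N_i=N(Y_i).
\]
The subspace $N_i$ contains $Y_i$, is stable under $\sigma$, and is defined over $K_{\{i\}}$. The permutations of the indices act on $K$ by automorphisms. Consequently, any statement about the $Y_i$ and the $N_i$ remains true after permuting the indices. We refer to this as \emph{symmetry}.

\begin{Lm}\label{copies}
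Let $X=\sum_i\lambda_iY_i$ and $X'=\sum_i\mu_iY_i$ be non-zero finite linear combinations with coefficients in $k$.
\begin{enumerate}[\itshape(i)]
\item We have $\dim N(X)=\rho$.
\item If no index occurs in both $X$ and $X'$, there is an embedding $K_{12}\to K$ which sends $(Y_1,Y_2)$ to $(X,X')$.
\end{enumerate}
\end{Lm}

\begin{proof}
In $S\ot K$ we have $X^2=\sum_s q_s\ot\sum_i\lambda_i^2z_s^{(i)}$. So $y_a\mapsto\sum_i\lambda_iy_a^{(i)}$ defines a morphism from $C$ to some $C_J$. Choose $i$ with $\lambda_i\neq 0$, and compose with the projection which kills the generators of the other indices. The result is an isomorphism, so the morphism is injective and it extends to an embedding $D\to K$. Ranks of matrices are unchanged by an extension of division rings, whence \textit{(i)}. In case \textit{(ii)}, the coefficients of $X$ anticommute with those of $X'$, and the same argument applies to $C_{\{1,2\}}$.
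\end{proof}

\subsection{Genericity and derivatives}

\begin{Lm}\label{generic}
\begin{enumerate}[\itshape(i)]
\item Let $x\in R_d\ot K_J$ with $d\leqslant 2$, and let $i\notin J$. Then $Y_ix$ belongs to the subspace spanned by $V\sigma(x)$. If $x\neq 0$, then $Y_ix\neq 0$.
\item If $U\neq V_K$ is a subspace of $V_K$ defined over $K_J$ and if $i\notin J$, then $Y_i\notin U$. In particular, any $n$ of the elements $Y_i$ form a basis of $V_K$.
\item Let $x\in V\ot K_J$ be non-zero, and let $i,m$ be distinct indices outside $J$. Then $Y_ix$ and $Y_mx$ are linearly independent.
\item For any non-zero $x\in V_K$, the subspace spanned by $Vx$ has dimension at least $2$.
\end{enumerate}
\end{Lm}

\begin{proof}
By (C2), we have $Y_ix=\sum_a(v_a\sigma(x))\,y_a^{(i)}$. If this element is zero, then all the $v_a\sigma(x)$ are zero, by the independence of the $y_a^{(i)}$ over $K_J$. We conclude \textit{(i)} by \eqref{socle}.

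In case \textit{(ii)}, $U$ is contained in a hyperplane $\{\sum_a v_a\ot b_a\,;\ \sum_a\lambda_ab_a=0\}$, where the $\lambda_a\in K_J$ are not all zero. The same independence shows that $Y_i$ is not in this hyperplane.

In case \textit{(iii)}, both elements are non-zero by \textit{(i)}. If $Y_ix=Y_mx\lambda$ with $\lambda\in K$, then $Y_m(Y_ix)=0$. This contradicts \textit{(i)}, applied to $Y_ix\in R_2\ot K_{J\cup\{i\}}$. Finally, \textit{(iv)} follows from \textit{(i)} and \textit{(iii)} applied to $\sigma(x)$.
\end{proof}

\begin{Lm}\label{derivative}
Let $v\in V$ and $\partial=\partial_v^{(i)}$.
\begin{enumerate}[\itshape(i)]
\item If $m\neq i$, then $\partial(N_m)\subseteq N_m$. Hence $\partial$ preserves all the subspaces obtained from these $N_m$ by sums and intersections.
\item If $x\in N_i$, then $vx=Y_i\,\partial(x)$.
\end{enumerate}
\end{Lm}

\begin{proof}
We have $\partial(Y_i)=v$, and $\partial(Y_m)=0$ if $m\neq i$. Thus, for all $x\in V_K$ and all $m$,
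\begin{equation}\label{leibniz}
\partial(Y_mx)=\delta_{im}\,vx-Y_m\,\partial(x).
\end{equation}
Both assertions follow.
\end{proof}

\subsection{Hermitian pencils}

We use Kronecker's classification of pencils over a division ring (see~\cite{dr} or~\cite{djo}), which we only need over the finite dimensional division algebra $K_{12}$. For $a\geqslant 0$, let $L_a$ be the pair of linear maps $(M_1,M_2)$ from a space with basis $e_0,\dots,e_a$ to a space with basis $f_1,\dots,f_a$, defined by
\[
M_1e_0=0,\qquad M_2e_a=0,\qquad M_1e_s=f_s=-M_2e_{s-1}\quad(1\leqslant s\leqslant a).
\]
The classification reads as follows. \emph{Any pair of linear maps between two finite dimensional spaces is a direct sum of blocks $L_a$, of transposed blocks $L_a^T$, and of a regular part, that is, a pair of square matrices $(M_1,M_2)$ such that $M_1+tM_2$ is invertible for a central indeterminate $t$. The multiplicities of the $L_a$ and of the $L_a^T$ are invariants of the pair.}

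Taking a determinant over the centre shows that the regular part is invertible for all but finitely many values $t\in k$. On $L_a$, the kernel of $\lambda M_1+\mu M_2$ is spanned by $\sum_s\lambda^{a-s}\mu^se_s$ for any non-zero $(\lambda,\mu)\in k^2$. On $L_a^T$, this kernel is zero.

\begin{Po}\label{pencil}
Assume that $n\leqslant 7$ and $\rho\geqslant 2$. There are integers $j\geqslant 0$ and $l\geqslant 1$ such that
\[
j+l=\rho,\qquad j+3l\leqslant n,
\]
and such that the following hold whenever $X$ and $X'$ are the sums of the $Y_i$ over two disjoint non-empty finite sets of indices.
\begin{enumerate}[\itshape(i)]
\item The subspace $N(X)\cap N(X')$ has dimension $j$.
\item We have $XN(X')=X'N(X)$, and this subspace has dimension $l$.
\item The elements of $N(X+X')$ are the sums $b+b'$ with $b\in N(X)$, $b'\in N(X')$ and $Xb'+X'b=0$.
\end{enumerate}
\end{Po}

\begin{proof}
By Lemma~\ref{copies}\textit{(ii)}, we may assume that $X=Y_1$ and $X'=Y_2$. Let $M_i\colon V\ot K_{12}\to R_2\ot K_{12}$ be the multiplication by $Y_i$, for $i=1,2$. We decompose the pair $(M_1,M_2)$ as above, and we extend scalars to $K$.

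By Lemma~\ref{copies}\textit{(i)}, the kernel of $\lambda M_1+\mu M_2$ has dimension $\rho$ for every non-zero $(\lambda,\mu)\in k^2$. Since $k$ is infinite, there are exactly $\rho$ blocks $L_{a_1},\dots,L_{a_\rho}$. Moreover, for every such $(\lambda,\mu)$, the kernel is spanned by the $\rho$ vectors coming from these blocks.

In the basis $(v_b)$ of $V$ and the dual basis of $R_2$, the matrix of $M_i$ has entries $\int v_av_bY_i$. This matrix is symmetric and its entries are fixed by $*$. So the pair $(M_1,M_2)$ is equal to its conjugate transpose, and the blocks $L_a$ and $L_a^T$ have the same multiplicity. Counting columns, we obtain
\begin{equation}\label{count}
\sum_{s=1}^{\rho}(2a_s+1)\leqslant n.
\end{equation}

Let us show that one of the $a_s$ is equal to $1$. We have $Y_1\in N_1$, $Y_2\in N_2$ and
\[
M_1Y_2=-M_2Y_1=Y_1Y_2\neq 0,
\]
by \eqref{anticommute} and Lemma~\ref{generic}\textit{(i)}. In a block $L_a$ with $a\geqslant 1$, the component of $M_1Y_2$ is a multiple of $f_a$ and that of $M_2Y_1$ is a multiple of $f_1$. These components must vanish if $a\geqslant 2$. As $M_1Y_2$ lies in the sum of the blocks $L_{a_s}$, there is a block $L_1$.

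If another block had $a_s\geqslant 2$, then \eqref{count} would give $n\geqslant 3+5$. Hence there are $j$ blocks $L_0$ and $l\geqslant 1$ blocks $L_1$, with $j+l=\rho$ and $j+3l\leqslant n$. Each block $L_0$ contributes the same vector to $N_1$, $N_2$ and $N(Y_1+Y_2)$. Each block $L_1$ contributes $e_0$, $e_1$ and $e_0+e_1$ respectively, and $M_1e_1=-M_2e_0=f_1$. This proves \textit{(i)}, \textit{(ii)} and \textit{(iii)}.
\end{proof}

When $b\in N(X)$ and $b'\in N(X')$ satisfy $Xb'+X'b=0$, we say that $b$ and $b'$ are \emph{partners} for $(X,X')$. By \textit{(ii)}, every element of $N(X)$ has a partner. By \textit{(i)}, this partner is unique if $j=0$.

\section{The kernel in codimension at most seven}

In this section we prove Theorem~\ref{rho}. \emph{We assume throughout that $n\leqslant 7$ and $\rho\geqslant 2$, and we seek a contradiction.} For $i\neq m$, Proposition~\ref{pencil} provides a subspace
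\[
E_{im}=Y_iN_m=Y_mN_i\subseteq R_2\ot K
\]
of dimension $l$.

\subsection{Two kernels}

\begin{Po}\label{two}
We have $N_1\cap N_2=0$. Consequently $j=0$, $\rho=l=2$ and $n\geqslant 6$.
\end{Po}

\begin{proof}
Assume that $j\geqslant 1$. If $x\in N_1\cap N_2$ and $v\in V$, Lemma~\ref{derivative} shows that $vx=Y_1\partial_v^{(1)}(x)\in Y_1N_2$. Therefore
\begin{equation}\label{inE}
V\cdot(N_1\cap N_2)\subseteq E_{12}.
\end{equation}
Lemma~\ref{generic}\textit{(iv)} gives $l\geqslant 2$. Since $j+3l\leqslant n\leqslant 7$, we must have $j=1$, $l=2$ and $n=7$. In particular,
\begin{equation}\label{rankfour}
\dim Y_1V_K=n-\rho=4.
\end{equation}

The subspace $N_1\cap N_2$ is defined over $K_{12}$ and is stable under $\sigma$. Choose a non-zero element $x$ of it in $V\ot K_{12}$. By \eqref{inE} and Lemma~\ref{generic}\textit{(i)}, the elements $Y_3x$ and $Y_4x$ belong to $E_{12}$. They form a basis of $E_{12}$ by Lemma~\ref{generic}\textit{(iii)}. Since $x\in N_1$, we also have $Y_3x\in E_{13}$ and $Y_4x\in E_{14}$. Thus
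\[
E_{12}\cap E_{13}\neq 0\qquad\text{and}\qquad E_{12}\subseteq E_{13}+E_{14}.
\]
By symmetry, $E_{13}\cap E_{14}\neq 0$, so that $E_{13}+E_{14}$ has dimension at most $3$. By symmetry again, this sum contains $E_{1m}$ for every $m\geqslant 2$. Now $Y_1Y_m\in E_{1m}$, and the $Y_m$ with $m\geqslant 2$ span $V_K$ by Lemma~\ref{generic}\textit{(ii)}. Hence $\dim Y_1V_K\leqslant 3$, which contradicts \eqref{rankfour}.

We have proved that $j=0$. Then $l=\rho\geqslant 2$, and the inequality $3l\leqslant n\leqslant 7$ gives the remaining assertions.
\end{proof}

\subsection{Three kernels}

\begin{Po}\label{three}
The sum $N_1+N_2+N_3$ is direct.
\end{Po}

\begin{proof}
Each $N_i$ has dimension $2$, and the sum of two of them has dimension $4$. By Lemma~\ref{generic}\textit{(ii)}, adding a new $N_i$ to such a sum increases the dimension, as long as the sum is not $V_K$.

Assume that the proposition is false. Since $n\geqslant 6$, symmetry shows that the sum of any three of the $N_i$ has dimension $5$, and that the sum of any four has dimension at least $6$. For distinct indices $i,a,b,c$, it follows that
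\[
\dim N_i\cap(N_a+N_b)=1\qquad\text{and}\qquad\dim N_i\cap(N_a+N_b+N_c)\leqslant 1.
\]
The line $N_i\cap(N_a+N_b)$ is therefore unchanged when $b$ is replaced by $c$. So it does not depend on the pair $\{a,b\}$, and we denote it by $\ell_i$.

Take a non-trivial relation $x_1+x_2+x_3=0$ with $x_i\in N_i$. Each $x_i$ lies in $\ell_i$, and is non-zero by Proposition~\ref{two}. Hence
\[
T:=\ell_1+\ell_2=\ell_2+\ell_3=\bigl(N_2\cap(N_3+N_4)\bigr)+\bigl(N_3\cap(N_2+N_4)\bigr).
\]
The last expression does not involve the index $1$. By Lemma~\ref{derivative}, $T$ is stable under all the $\partial_v^{(1)}$, and
\[
vx_1=Y_1\partial_v^{(1)}(x_1)\in Y_1T=Y_1\ell_2\qquad\text{for all }v\in V.
\]
The subspace $Y_1\ell_2$ has dimension at most $1$, which contradicts Lemma~\ref{generic}\textit{(iv)}.
\end{proof}

Partners are unique by Proposition~\ref{two}. We now show that the relation of being partners is transitive.

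\begin{Cr}\label{transitive}
Let $b_1\in N_1$. For $i=2,3$, let $b_i\in N_i$ be the partner of $b_1$ for $(Y_1,Y_i)$. Then $Y_2b_3+Y_3b_2=0$.
\end{Cr}

\begin{proof}
Let $b'\in N(Y_2+Y_3)$ be the partner of $b_1$ for $(Y_1,Y_2+Y_3)$. By Proposition~\ref{pencil}\textit{(iii)}, we have $b'=b_2'+b_3'$, where $b_2'\in N_2$ and $b_3'\in N_3$ are partners for $(Y_2,Y_3)$. Moreover,
\[
x=b_1+b_2'+b_3'\in N(Y_1+Y_2+Y_3).
\]
Apply Proposition~\ref{pencil}\textit{(iii)} to $(Y_1+Y_2,Y_3)$, and then to $(Y_1,Y_2)$. We obtain $x=x_1+x_2+x_3$ with $x_i\in N_i$, where $x_1$ and $x_2$ are partners for $(Y_1,Y_2)$. Proposition~\ref{three} forces $x_1=b_1$ and $x_2=b_2'$, so that $b_2'=b_2$. Exchanging the indices $2$ and $3$ gives $b_3'=b_3$. Thus $b_2$ and $b_3$ are partners.
\end{proof}

\subsection{End of the proof of Theorem~\ref{rho}}

Since $N_1$ has dimension $2$ and is defined over $K_{\{1\}}$, we can choose $b_1\in N_1$ with coefficients in $K_{\{1\}}$ such that $b_1\notin Y_1K$. Let $b_2$ and $b_3$ be its partners, as in Corollary~\ref{transitive}. For $i=2,3$, the element $b_i$ is the unique solution of the linear system
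\[
Y_ib_i=0,\qquad Y_1b_i=-Y_ib_1,
\]
whose coefficients lie in $K_{1i}$. Hence $b_2\in V\ot K_{12}$ and $b_3\in V\ot K_{13}$.

Define a $k$-linear map $w\colon V\to V\ot K_{12}$ by $w(v)=\partial_v^{(2)}(b_2)$. We apply $\partial_v^{(2)}$ to the equality $Y_2b_3+Y_3b_2=0$. Since $\partial_v^{(2)}(b_3)=0$, formula \eqref{leibniz} gives
\begin{equation}\label{key}
vb_3=Y_3\,w(v)\qquad\text{for all }v\in V.
\end{equation}
The product $uvb_3$ is symmetric in $u,v\in V$, so that
\[
Y_3\bigl(u\,w(v)-v\,w(u)\bigr)=0\qquad\text{in }R_3\ot K.
\]
The element in brackets belongs to $R_2\ot K_{12}$, hence it is zero by Lemma~\ref{generic}\textit{(i)}. Expanding $w$ in a $k$-basis of $K_{12}$, we see that each of its components $V\to V$ satisfies the hypothesis of Lemma~\ref{centroid}. So there exists $\lambda\in K_{12}$ such that $w(v)=v\ot\lambda$ for all $v$.

Now \eqref{key} reads $v(b_3-Y_3\lambda)=0$ for all $v$, and \eqref{socle} shows that $b_3=Y_3\lambda$. By \eqref{anticommute}, the element $Y_1\lambda\in N_1$ is a partner of $b_3$ for $(Y_1,Y_3)$. By uniqueness, $b_1=Y_1\lambda$. This contradicts the choice of $b_1$, and Theorem~\ref{rho} is proved. \qed

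\section{Gorenstein algebras of any dimension}

\subsection{Proof of Theorem~\ref{main}}

The hypotheses and the conclusions are unaffected by an extension of the field, so we assume that $k$ is algebraically closed. Then $I$ contains a regular sequence of $c$ quadrics. Let $q_1,\dots,q_c$ be any such sequence, and let $P=S/(q_1,\dots,q_c)$.

The algebras $P$ and $R$ are Cohen--Macaulay of the same dimension. A system of parameters of $P$ consisting of linear forms is therefore a regular sequence on both $P$ and $R$. Let $\overline P$ and $\overline R$ be the quotients by this sequence. Then $\overline R$ is an Artinian quadratic Gorenstein algebra of socle degree $3$ with $\dim\overline R_1=c\leqslant 7$, and $\overline P$ is a complete intersection of $c$ quadrics in $c$ variables. There is an isomorphism of bigraded spaces
\[
\Tor^P(R,k)\cong\Tor^{\overline P}(\overline R,k).
\]
Theorems~\ref{rho} and~\ref{criterion} give $\reg_{\overline P}\overline R\leqslant 1$, which proves \textit{(ii)}. Since $P$ is Koszul, \textit{(i)} follows from the change of rings theorem. \qed

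\medskip

Corollary~\ref{pairs} is obtained by adding the pairs $(3,6)$ and $(3,7)$ to the results 1), 3) and 4) recalled in the introduction.

\subsection{Resolutions of modules}

Part \textit{(ii)} of Theorem~\ref{main} controls all finitely generated modules, and not only the residue field. We use two results of Herzog and Iyengar~\cite[Proposition~5.8 and Theorem~5.9]{hi}. First, a surjection $P\to R$ from a Koszul algebra, whose kernel is generated in degree $2$ and which satisfies $\reg_PR\leqslant 1$, is a Golod homomorphism. Second, if a Koszul algebra is the image of a complete intersection under a Golod homomorphism, then all its finitely generated graded modules have finite linearity defect. An algebra with the latter property is called \emph{absolutely Koszul}.

\begin{Cr}
Let $R$ be a quadratic Gorenstein algebra of regularity $3$ and codimension at most $7$ over an infinite field. Then $R$ is the image of a complete intersection of quadrics under a Golod homomorphism, and $R$ is absolutely Koszul.
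\end{Cr}

\begin{proof}
As the field is infinite, a complete intersection $P$ as in Theorem~\ref{main}\textit{(ii)} exists, and the two results above apply to $P\to R$.
\end{proof}

The bound on the codimension cannot be improved in any of these statements. In characteristic zero, the algebra of codimension $8$ constructed in~\cite{ms} is not Koszul, and Example~\ref{sharp} exhibits the second kernel vector which is responsible for the failure of Theorem~\ref{rho} in that case.

\begin{thebibliography}{99}

\bibitem{al} M. Aubry and J.-M. Lemaire, Zero divisors in enveloping algebras of graded Lie algebras, \emph{J. Pure Appl. Algebra} 38 (1985).

\bibitem{bf} J. Backelin and R. Fr\"oberg, Koszul algebras, Veronese subrings and rings with linear resolutions, \emph{Rev. Roumaine Math. Pures Appl.} 30 (1985).

\bibitem{bt} R. Berger and R. Taillefer, Koszul calculus of preprojective algebras, \emph{J. London Math. Soc.} 102 (2020).

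\bibitem{bbkt} W. Buczy\'nska, J. Buczy\'nski, J. Kleppe and Z. Teitler, Apolarity and direct sum decomposability of polynomials, \emph{Michigan Math. J.} 64 (2015).

\bibitem{cav} G. Caviglia, Master's thesis, Universit\`a di Genova (2000).

\bibitem{crv} A. Conca, M. E. Rossi and G. Valla, Gr\"obner flags and Gorenstein algebras, \emph{Compositio Math.} 129 (2001).

\bibitem{djo} D. \v{Z}. Djokovi\'c, Classification of pairs consisting of a linear and a semilinear map, \emph{Linear Algebra Appl.} 20 (1978).

\bibitem{dr} V. Dlab and C. M. Ringel, Indecomposable representations of graphs and algebras, \emph{Mem. Amer. Math. Soc.} 173 (1976).

\bibitem{eh} D. Eisenbud and J. Harris, Vector spaces of matrices of low rank, \emph{Adv. Math.} 70 (1988).

\bibitem{gn} P. Gordan and M. Noether, Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet, \emph{Math. Ann.} 10 (1876).

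\bibitem{hs} I. B. Henriques and L. M. \c{S}ega, Free resolutions over short Gorenstein local rings, \emph{Math. Z.} 267 (2011).

\bibitem{hi} J. Herzog and S. Iyengar, Koszul modules, \emph{J. Pure Appl. Algebra} 201 (2005).

\bibitem{mss1} M. Mastroeni, H. Schenck and M. Stillman, Quadratic Gorenstein rings and the Koszul property I, \emph{Trans. Amer. Math. Soc.} 374 (2021).

\bibitem{mss2} M. Mastroeni, H. Schenck and M. Stillman, Quadratic Gorenstein rings and the Koszul property II, \emph{Int. Math. Res. Not.} (2023).

\bibitem{mat} K. Matsuda, Non-Koszul quadratic Gorenstein toric rings, \emph{Math. Scand.} 123 (2018).

\bibitem{ms} J. McCullough and A. Seceleanu, Quadratic Gorenstein algebras with many surprising properties, \emph{Arch. Math.} 115 (2020).

\bibitem{papu} G. Pareschi and B. P. Purnaprajna, Canonical ring of a curve is Koszul: a simple proof, \emph{Illinois J. Math.} 41 (1997).

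\bibitem{pp} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc. (2005).

\bibitem{sjodin} G. Sj\"odin, A set of generators for $\mathrm{Ext}_R(k,k)$, \emph{Math. Scand.} 38 (1976).

\bibitem{tate} J. Tate, Homology of Noetherian rings and local rings, \emph{Illinois J. Math.} 1 (1957).

\end{thebibliography}

\end{document}
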